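\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Three regimes of dephasing in a double-slit scattering experiment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane wave tunnels into a billiard and is observed at two narrow slits. Levnaji\'c and Prosen found numerically that the interference patterns distinguish an integrable triangle from three non-integrable billiards, but they could not separate these three from one another. We determine the high-energy distribution of the patterns for all four shapes, with point-like slits, a local outgoing condition behind the barrier, and no statistical hypothesis on the wave function. The isosceles triangle gives one fixed constructive pattern. In the strongly chaotic billiard the phase difference between the slits is exactly uniform at every barrier strength, and the visibility obeys an explicit law as the barrier becomes opaque. In the pseudo-integrable and weak-mixing triangles the averaged fringes also vanish, but for an opaque barrier the transmitted flux concentrates on patterns with a real ratio of slit amplitudes. The integrable half-equilateral triangle behaves like these two. The main step is a proof that the lengths of all rays reaching a typical slit in the chaotic billiard are rationally independent.
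\end{abstract}

\noindent\textbf{Classical chaos is expected to randomize the phase of a quantum wave. This expectation usually enters the theory as an assumption, or is tested by computation. Here we derive it from the wave equation for one explicit billiard with two slits. We also show that a right triangle, however complicated its classical motion, dephases in a weaker sense. A single number computed from the fringes tends to $1/2$ for the chaotic billiard and to $0$ for the triangles.}

\section{Introduction}\label{intro}

Interference between two slits measures the coherence of the wave that feeds them. When the wave comes out of a billiard, it offers a test of how classical dynamics affects quantum phases. Casati and Prosen \cite{CP} followed a wave packet leaking through two slits. The time-integrated fringes survived for a regular triangle and disappeared when one side was made dispersing. Jacquod \cite{Jac} gave a semiclassical treatment of this setting, and Fonte and Zerbo \cite{FZ} stressed the role of symmetry.

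\paragraph{Stationary experiment.}
Levnaji\'c and Prosen \cite{LP} moved the question to the energy domain. They sent a plane wave through a tunneling barrier into four billiards: integrable, pseudo-integrable, weak-mixing and strongly chaotic. At each energy they recorded the logarithmic intensity ratio $\Delta_\rho$ and the phase difference $\Delta_\phi$ at the slits. Their histograms have a sharp peak at $(0,0)$ in the integrable case and are broad in the other three. The limiting distributions were not determined. Whether different levels of non-integrability give different strengths of dephasing was left open. Bittner \emph{et al.} \cite{Bit} later measured analogous quantities with microwave billiards, and also found that symmetry matters.

Exact distributions for open chaotic cavities are usually derived from random waves \cite{Berry} or random matrices \cite{Bro,FS}. These models assume the randomness and do not describe triangles. The closest rigorous work known to us is by Ingremeau and Rivera \cite{IR}. They showed that a WKB state on a negatively curved manifold becomes a Gaussian field in the semiclassical limit followed by the long-time limit. Their proof combines a ray expansion, rational independence and the central limit theorem, and we follow this scheme in the chaotic case. They obtain independence by taking a generic initial phase, while Ingremeau and Vogel \cite{IV} use a random perturbation. For billiards, rational independence of the lengths of primitive periodic orbits is known for generic boundaries \cite{PS}. None of these results applies to a given billiard with a given incoming wave.

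In this work we treat the four shapes of \cite{LP} themselves. We take the high-energy limit first, and then make the barrier opaque. The outcome is summarized by two flux-weighted means, $\mathcal C=\langle\mathcal V\cos\Delta_\phi\rangle$ and $\mathcal D=\langle\mathcal V|\sin\Delta_\phi|\rangle$, where $\mathcal V$ is the fringe visibility:
\begin{center}
\begin{tabular}{lccl}
\hline
billiard & $\mathcal C$ & $\mathcal D$ & ratio of the slit amplitudes\\
\hline
integrable (isosceles) & $1$ & $0$ & equal to $1$\\
pseudo-integrable & $0$ & $0$ & real, with a symmetric law\\
weak-mixing & $0$ & $0$ & real, with a symmetric law\\
chaotic & $0$ & $1/2$ & uniform on the Riemann sphere\\
\hline
\end{tabular}
\end{center}
In this limit, strong chaos is therefore separated from both intermediate cases.

Section \ref{setup} defines the model and proves two estimates. Section \ref{results} contains the theorems and their proofs. Section \ref{disc} discusses their meaning and scope.

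\section{Scattering experiment}\label{setup}

The billiard $\Omega$ is bounded by the barrier $\Gamma=\{0\}\times(0,1)$, the base $B=(0,a)\times\{0\}$, and a wall $H$ joining $(0,1)$ to $(a,0)$. For a triangle we write $\alpha\in[\pi/4,\pi/2)$ for the angle at $(a,0)$. The shapes of \cite{LP}, whose names we keep as labels, are:
\begin{itemize}
\item \textit{integrable}: the triangle with $\alpha=\pi/4$;
\item \textit{pseudo-integrable}: the triangle with $\alpha=3\pi/10$;
\item \textit{weak-mixing}: the triangle with $\alpha=\pi(\sqrt5-1)/4$;
\item \textit{chaotic}: $a=1$, and $H$ is a dispersing circular arc of radius $R>1$. Its center is $(c,c)$, where $c>1$ and $2c^2-2c+1=R^2$.
\end{itemize}
We call $R$ \emph{admissible} if it is transcendental, or rational with an odd prime factor in its reduced numerator. The value quoted in \cite{LP}, $R=2.786=7\cdot199/500$, is admissible.

We set $\hbar=m=1$ and represent the barrier by the potential $\frac12\sigma k\,\delta(x)$, with $\sigma>0$. Its transparency is then independent of the wave number $k$. The incoming wave is $e^{ikx}$.

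We make two idealizations. First, the wave returning into the input channel obeys the local outgoing condition $\partial_x=-ik$ at $x=0^-$. This is exact when the transverse kinetic energy in the channel is neglected. Second, the slits are so narrow that they probe the field without changing it. With $\nu$ the outward normal, the scattering state solves
\begin{equation}\label{bvp}
(\nabla^2+k^2)\Psi=0\ \text{ in }\Omega,\qquad \Psi=0\ \text{ on }B\cup H,\qquad
\partial_\nu\Psi=(i-\sigma)k\Psi-2ik\ \text{ on }\Gamma .
\end{equation}
The energy is real, and the billiard has no absorption.

\paragraph{The observables.}
A slit at $(x,0)$ emits an amplitude proportional to $\psi_k(x)=k^{-1}\partial_y\Psi(x,0)$. For amplitudes $\psi_1,\psi_2$ at two slits $x_1,x_2$ we put
\[
\Delta_\rho=\ln\frac{|\psi_1|^2}{|\psi_2|^2},\qquad
\Delta_\phi=\arg\frac{\psi_1}{\psi_2},\qquad
\mathcal V=\frac{2|\psi_1\psi_2|}{|\psi_1|^2+|\psi_2|^2}=\frac1{\cosh(\Delta_\rho/2)} .
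\]
Wave numbers can be sampled with \emph{equal weights}, as in \cite{LP}, or with \emph{flux weights} $|\psi_1|^2+|\psi_2|^2$. If $\E$ is the mean with equal weights, then
\begin{equation}\label{CD}
\mathcal C=\frac{2\,\E\re(\psi_1\bar\psi_2)}{\E(|\psi_1|^2+|\psi_2|^2)},\qquad
\mathcal D=\frac{2\,\E|\im(\psi_1\bar\psi_2)|}{\E(|\psi_1|^2+|\psi_2|^2)} .
\end{equation}
For slit positions, ``almost every'' and ``in measure'' refer to Lebesgue measure.

\paragraph{The rays.}
Substitute plane waves into the condition on $\Gamma$. This gives the entrance amplitude $t$, and the reflection amplitude $r(\mu)$ for an angle of incidence with cosine $\mu$:
\begin{equation}\label{tr}
t=\frac{2}{2+i\sigma},\qquad r(\mu)=\frac{\mu-1-i\sigma}{\mu+1+i\sigma},\qquad
|r(\mu)|^2=1-\frac{4\mu}{(1+\mu)^2+\sigma^2}\le e^{-|t|^2\mu}.
\end{equation}
On $B$ and $H$ the reflection amplitude is $-1$.

Launch trajectories horizontally from the points $(0,y)\in\Gamma$. The sides are flat or dispersing, so the transverse spreading factor $J$ of this beam satisfies $J\ge1$. In particular, among trajectories with a given sequence of sides, those that next meet a corner or a tangency are isolated. Hence all but countably many $y$ are regular. Since $\Omega$ has no cusps, the number of reflections within a bounded length is bounded \cite{CM}.

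A \emph{ray} $\gamma$ to $x$ is a regular initial piece of a launched trajectory that ends at $(x,0)$. Let $L_\gamma$ be its length, $\theta_\gamma\in(0,\pi)$ its final angle with the base, and $r_\gamma$ the product of its earlier reflection amplitudes. The rays form countably many families, each analytic on an interval of $x$, with
\[
L_\gamma'(x)=\cos\theta_\gamma,\qquad |dy/dx|=\sin\theta_\gamma/J_\gamma .
\]

Every $x\in(0,a)$ is reached by a ray with one reflection. Indeed, as $y$ goes from $0$ to $1$, the point where the reflected line meets the horizontal axis moves continuously from $a$ to a non-positive value.

For all but countably many $x$, different rays to $x$ have different lengths. If their angles differ, then $x$ is an isolated zero of the difference of lengths. If both angles and lengths agree, tracing backwards shows that the rays coincide.

We define the ray amplitudes and the mean intensity by
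\begin{equation}\label{amp}
A_\gamma=-2it\,r_\gamma J_\gamma^{-1/2}\sin\theta_\gamma,\qquad I(x)=\sum_{\gamma\text{ to }x}|A_\gamma|^2 .
\end{equation}
For any measurable set of rays, a change of variables gives
\begin{equation}\label{cov}
\int_0^a\sum_{\gamma\text{ to }x}|A_\gamma|^2\,dx=4|t|^2\int_0^1\sum_{\gamma\text{ from }y}|r_\gamma|^2\sin\theta_\gamma\,dy .
\end{equation}

\paragraph{The basic estimates.}
Let $b(x,y)=(x-x_0,\,y+1)$. The horizontal component of $\nu$ is bounded below on $H$. We can therefore fix $x_0>0$ so large that $b\cdot\nu\le-1$ on $B\cup H$. On $\Gamma$ we have $b\cdot\nu=x_0$. This vector field controls both rays and waves.

\begin{lemma}\label{raylem}
Let $M(\ell)$ be the sum of the cosines $\mu$ over the barrier reflections of a regular launched trajectory up to length $\ell$. With $C$ depending only on $\Omega$,
\[
M(\ell)\ge \ell/C-1,\qquad
|t|^2\sum_{\gamma\text{ from }y,\ L_\gamma\ge\ell}|r_\gamma|^2\sin\theta_\gamma\le Ce^{-|t|^2M(\ell)} .
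\]
In particular $\int I\,dx$ is bounded uniformly in $\sigma$.
\end{lemma}

\begin{proof}
Let $v$ be the unit velocity. The bounded quantity $b\cdot v$ grows at unit rate during a flight. It jumps by $2\sin\theta$ on $B$, by a non-negative amount on $H$, and by $-2x_0\mu$ on $\Gamma$. So every piece of the trajectory satisfies
\[
\text{length}+\sum_B\sin\theta\le C\Bigl(1+\sum_\Gamma\mu\Bigr).
\]
This gives the first claim. For the second, group the hits on the base by the integer part $j$ of $M$. In each group $\sum\sin\theta\le2C$ and $|r_\gamma|^2\le e^{-|t|^2j}$. Sum over $j\ge\lfloor M(\ell)\rfloor$, using $|t|\le1$.
\end{proof}

The second estimate is of the standard Rellich type \cite{Het}. All norms in it are $L^2$ norms.

\begin{lemma}\label{wavelem}
Let $k\ge1$. The problem $(\nabla^2+k^2)u=F$, with $u=0$ on $B\cup H$ and $\partial_\nu u=(i-\sigma)ku+g$ on $\Gamma$, has a unique $H^1$ solution. It satisfies
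\[
\|\partial_\nu u\|_B\le C_\sigma(\|F\|_\Omega+\|g\|_\Gamma),
\]
with $C_\sigma$ independent of $k$.
\end{lemma}

\begin{proof}
By density we may take $g\in C_c^\infty(\Gamma)$. The two corners with mixed conditions have angles at most $\pi/2$, and the third corner is convex. Hence $u\in H^2$ \cite{Gri}; at the right angle this follows by odd reflection in $B$.

Put $N=\|F\|+\|g\|$. The imaginary and real parts of Green's identity give
\[
k^2\|u\|_\Gamma^2\le2k\|F\|\|u\|+\|g\|^2,\qquad \|\nabla u\|^2\le C(k^2\|u\|^2+N^2).
\]
Rellich's identity reads
\[
2k^2\|u\|^2+2\re\int_\Omega F\,b\cdot\nabla\bar u
=\oint\Bigl[2\re(\partial_\nu u\;b\cdot\nabla\bar u)+b\cdot\nu\,(k^2|u|^2-|\nabla u|^2)\Bigr].
\]
On $B\cup H$ the integrand is $b\cdot\nu|\partial_\nu u|^2\le-|\partial_\nu u|^2$. On $\Gamma$ the term $-x_0|\partial_yu|^2$ absorbs the tangential derivative, so the integrand is at most $C_\sigma(k^2|u|^2+|g|^2)$. Thus
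\[
2k^2\|u\|^2+\|\partial_\nu u\|_B^2\le C_\sigma(Nk\|u\|+N^2).
\]
This proves the estimate and uniqueness. Existence follows from the Fredholm alternative.
\end{proof}

\section{Results}\label{results}

We first reduce the energy statistics to a sum over rays. We then evaluate this sum for the chaotic billiard and for the triangles.

\paragraph{The scattering states.}
Let $\omega$ be a Haar-distributed character of $\R$, regarded as a discrete group. Concretely, $(\omega(L_1),\dots,\omega(L_n))$ has the limiting distribution of $(e^{ikL_1},\dots,e^{ikL_n})$ over long intervals of $k$. The variables $\omega(L)$ are orthonormal for distinct $L$. They are independent and uniform on the circle for rationally independent $L$. By Lemma \ref{raylem}, the series
\begin{equation}\label{series}
\psi(x)=\sum_{\gamma\text{ to }x}A_\gamma\,\omega(L_\gamma)
\end{equation}
converges in mean square for almost every $x$, and $\E|\psi(x)|^2=I(x)$.

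\begin{theorem}\label{limit}
Fix $\sigma$ and any of the billiards of Section \ref{setup}. Let $k$ be uniform on $[K,K+W]$, where $K,W\to\infty$ at arbitrary rates. Then the quadratic Wasserstein distance between the laws of $(\psi_k(x_1),\psi_k(x_2))$ and $(\psi(x_1),\psi(x_2))$ tends to zero in $L^2(dx_1dx_2)$.
\end{theorem}

Convergence in this distance means convergence in law together with second moments. It therefore covers flux weights and the quantities (\ref{CD}). We check below that $\psi(x)\ne0$ almost surely, so it also covers $(\Delta_\rho,\Delta_\phi)$ with equal weights.

\begin{proof}
After its first reflection, a launched trajectory moves downwards until it meets the base. It therefore cannot leave $\Gamma$ horizontally again within a length $2\delta$, for some fixed $\delta>0$.

Let $\chi$ be a smooth step of fixed shape, equal to $1$ below $\ell$ and to $0$ above $\ell+\delta$. The launch points that are regular up to length $\ell+2\delta$ form an open set of full measure. Choose a smooth $0\le f\le1$ with $\|1-f\|\le1/\ell$, supported in finitely many disjoint small closed intervals of this set.

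Between consecutive reflections, each interval sweeps out a thin tube that avoids the corners and meets the boundary transversally. On the $j$th tube let $S_j$ be the length traveled. Put $\eta_j=t f(y)\,r\,J^{-1/2}$, where $r$ is the product of the reflection amplitudes so far. Then $|\nabla S_j|=1$ and $2\nabla S_j\cdot\nabla\eta_j+\eta_j\nabla^2S_j=0$. The finite sum
\[
U=\sum_j\chi(S_j)\,\eta_j\,e^{ikS_j}
\]
vanishes on $B\cup H$. By (\ref{tr}), the difference $\Psi-U$ solves the problem of Lemma \ref{wavelem} with
\[
g=-2ik(1-f)+O(1),\qquad F=-2ik\sum_j\chi'(S_j)\,\eta_j\,e^{ikS_j}+O(1).
\]
Here $k\to\infty$ with $\ell$ fixed.

Where two terms of $F$ overlap, their phases have different gradients. Otherwise both would lie on one trajectory, which would leave $\Gamma$ horizontally twice within a length $\delta$. So the cross terms in $k^{-2}\|F\|^2$ tend to zero. The area element of a tube is $J\,dy\,dS$. By (\ref{tr}) and Lemma \ref{raylem}, the diagonal terms add up to at most $Ce^{-|t|^2\ell/C}$.

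On the base, $k^{-1}\partial_yU=\psi_k^\ell+O(1/k)$, where
\[
\psi_k^\ell(x)=\sum_\gamma f(y_\gamma)\chi(L_\gamma)A_\gamma e^{ikL_\gamma}.
\]
Lemma \ref{wavelem} now gives
\[
\lim_{\ell\to\infty}\ \limsup_{k\to\infty}\|\psi_k-\psi_k^\ell\|_B=0 .
\]

Let $\psi^\ell$ be the same finite sum with $\omega(L_\gamma)$ in place of $e^{ikL_\gamma}$. For each pair of slits, the joint law of $\psi_k^\ell$ tends to that of $\psi^\ell$ as $W\to\infty$, uniformly in $K$, by the Kronecker--Weyl theorem. For fixed $\ell$ these variables are uniformly bounded, so the convergence holds in the sense of the theorem. Finally, $\int\E|\psi-\psi^\ell|^2dx\to0$ as $\ell\to\infty$, by (\ref{cov}) and Lemma \ref{raylem}. The triangle inequality completes the proof.
\end{proof}

From now on $\psi_1=\psi(x_1)$ and $\psi_2=\psi(x_2)$, and all statistics refer to this limit.

\paragraph{The ray lengths in the chaotic billiard.}
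The law of (\ref{series}) depends on the integer relations among the lengths. We show that in the chaotic billiard there are none.

\begin{theorem}\label{indep}
Let $R$ be admissible. For any finite set of distinct rays to a point of the base, the germs $L_\gamma'(x)$ are linearly independent over $\C$. Consequently, for almost every $(x_1,x_2)$, the lengths of all rays to $x_1$ and to $x_2$ are jointly rationally independent.
\end{theorem}

We continue each ray to complex $x$ until its direction becomes isotropic. There $L_\gamma'$ has a pole, and the position of the pole records the whole sequence of reflections. Isotropic lines have been used in complex billiards by Glutsyuk \cite{Glu}. The use of a $p$-adic absolute value to separate words is familiar from Tits' work on free groups \cite{Tits}.

\begin{proof}
Identify the plane with $\C$ and unfold $\Omega$ across both axes. This gives a diamond bounded by four arcs, with centers $c(\pm1\pm i)$. An unfolded ray meets circles with centers $c_1,\dots,c_n$, where $c_{j+1}\ne c_j$. We call $w=c_1\cdots c_n$ its word, and write $\bar w$ for the word of conjugate letters. We choose the unfolding so that the ray ends at $x>0$ and $\im c_1>0$.

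Let $q_j=c_j+Rv_j$ be the reflection points, and $u_j$ the unit direction after $q_j$. The initial direction is $u_0=\operatorname{sign}\re c_1$.

\smallskip\noindent\emph{Step 1: the word and $x$ determine the ray.}
The function
\[
u_0\re q_1+\sum_{j<n}|q_{j+1}-q_j|+|x-q_n|
\]
is convex on the product of the closed discs. At a ray, its gradient in $q_j$ is $u_{j-1}-u_j$, a positive multiple of $-v_j$. Every other point $q_j'$ of the disc has $v_j\cdot(q_j'-q_j)<0$. So the ray is the unique minimizer.

\smallskip\noindent\emph{Step 2: iterated inversions distinguish words.}
Since $R$ is admissible, there are an odd prime $p$ and a field isomorphism $\C\to\C_p$ taking $R$ to an element of absolute value less than one. Here $\C_p$ is the completed algebraic closure of $\mathbb Q_p$. For rational $R$, take $p$ dividing the numerator. For transcendental $R$, send it to a small transcendental element and extend.

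Pulling back gives a complete non-archimedean absolute value on $\C$ with $|R|_p<1$ and $|2|_p=1$. The equation $2c^2-2c+1-R^2=0$ gives $|c|_p=1$. Also $|1\pm i|_p=1$. Thus distinct centers are at $p$-adic distance one.

For a single letter put $\zeta(c')=c'$. Define recursively
\begin{equation}\label{zeta}
\zeta(wc')=c'+\frac{R^2}{\zeta(\bar w)-\bar c'} .
\end{equation}
Then $\zeta(\bar w)=\overline{\zeta(w)}$, and (\ref{zeta}) is inversion in the circle about $c'$. By induction the denominator has $p$-adic absolute value one, and $|\zeta(wc')-c'|_p=|R|_p^2$. Hence $\zeta(w)$ determines the last letter of $w$, and whether $w$ has length one. If the length is greater, (\ref{zeta}) recovers $\zeta$ of the preceding word. So $\zeta$ is injective.

\smallskip\noindent\emph{Step 3: the complex rays with a given word form an irreducible curve.}
Put $s_j=v_j/u_{j-1}$ and $P_j=s_j-1/s_j$. The law of reflection is
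\begin{equation}\label{refl}
u_j=-s_j^2u_{j-1}.
\end{equation}
The quantity $h_j=z/u_j-\bar zu_j$ is constant along the $j$th flight. Evaluating it at both ends gives
\begin{equation}\label{line}
h_j=\frac{c_j}{u_j}-\bar c_ju_j+RP_j=\frac{c_{j+1}}{u_j}-\bar c_{j+1}u_j+RP_{j+1},
\end{equation}
where the second equality applies for $j<n$. On the last flight,
\begin{equation}\label{end}
x=\frac{h_n}{1/u_n-u_n},\qquad L_\gamma'=\tfrac12(u_n+1/u_n).
\end{equation}
With $d_j=c_{j+1}-c_j$, the constraints (\ref{line}) become
\[
E_j:=\bar d_ju_j-d_j/u_j+R(P_j-P_{j+1})=0 .
\]

Now treat the $s_j$ as complex variables, and let
\[
\mathcal A_j=\C[s_1^{\pm1},\dots,s_j^{\pm1}]/(E_1,\dots,E_{j-1}).
\]
Then $\mathcal A_{j+1}=\mathcal A_j[s]/(s^2-Q_js-1)$, where $Q_j=P_j+(\bar d_ju_j-d_j/u_j)/R$. We claim that every $\mathcal A_j$ is an integral domain. By induction it suffices to show that the discriminant $Q_j^2+4$ is not a square in the fraction field $\mathcal K_j$ of $\mathcal A_j$.

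Consider the $j$ equations $E_1=\dots=E_j=0$ in $s_1,\dots,s_j$, with $P_{j+1}$ replaced by the constant $2i$. Choose $u_m^2=d_m/\bar d_m$ and $s_m^2=-u_m/u_{m-1}$. These numbers are $p$-adic units. They solve the equations up to errors of absolute value at most $|R|_p$. Up to such errors the Jacobian matrix is triangular, with diagonal entries $4\bar d_mu_m/s_m$, which are units. Hensel's lemma gives an exact solution with nonzero Jacobian.

At this solution the curve of $\mathcal A_j$ is smooth, and $E_j=R(Q_j-2i)$ is a local parameter on it. So $Q_j^2+4$ has a simple zero and is not a square. The claim follows. Moreover $\mathcal K_{j+1}/\mathcal K_j$ is quadratic, with automorphism $s_{j+1}\mapsto-1/s_{j+1}$.

The real family of rays defines a homomorphism from $\mathcal A_n$ to analytic germs in $x$. It is injective, because $\mathcal A_n$ is a one-dimensional domain and $s_1(x)$ is not constant. We regard $\mathcal K_n$ in this way as a field of meromorphic germs, finite over $\C(x)$.

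\smallskip\noindent\emph{Step 4: the poles of $L_\gamma'$.}
We prove two facts about places of $\mathcal K_n$, that is, points of its compact Riemann surface.
\begin{itemize}
\item[(a)] At any pole of $L_\gamma'$, the value of $x$ is $\zeta(w')$ or $\zeta(\bar w')$, for some terminal segment $w'$ of $w$.
\item[(b)] There is a pole at which $w'=w$.
\end{itemize}
An arrow will denote the value at a given place. If $s_1$ is finite and nonzero, the equations $s_{j+1}^2-Q_js_{j+1}-1=0$ show that all $s_j$ are finite and nonzero. Then $L_\gamma'$ has no pole.

Suppose instead that $s_1\to0$ or $\infty$. We show by induction that, for some terminal segment $w'$ of $c_1\cdots c_j$, either
\begin{equation}\label{alt}
u_j\to0,\quad h_ju_j\to\zeta(w'),\qquad\text{or}\qquad u_j\to\infty,\quad -h_j/u_j\to\zeta(\bar w').
\end{equation}
For $j=1$ this follows from (\ref{refl}) and (\ref{line}), with $w'=c_1$. The substitution $(s,u,h,c)\mapsto(1/s,1/u,-h,\bar c)$ preserves the equations and exchanges the alternatives. So we may assume the first alternative at step $j$. By (\ref{line}) and Step 2,
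\[
RP_{j+1}u_j\to\beta:=\zeta(w')-c_{j+1}\ne0 .
\]
Thus $P_{j+1}$ has a pole, and there are two cases.

If $s_{j+1}\to0$, then $u_{j+1}\to0$ and
\[
h_{j+1}u_{j+1}=c_{j+1}-\bar c_{j+1}u_{j+1}^2-s_{j+1}^2RP_{j+1}u_j\to c_{j+1}.
\]
The new terminal segment is the single letter $c_{j+1}$.

If $s_{j+1}\to\infty$, then $s_{j+1}\sim\beta/(Ru_j)$ and $u_{j+1}\sim-\beta^2/(R^2u_j)\to\infty$. Hence
\[
-h_{j+1}/u_{j+1}\to\bar c_{j+1}+R^2/\beta=\zeta(\bar w'\bar c_{j+1}).
\]
The new terminal segment is $w'c_{j+1}$.

This proves (\ref{alt}), and (a) follows from (\ref{end}). The automorphism of Step 3 exchanges the two cases, so both occur above each such place of $\mathcal K_j$. Start from the place $s_1=0$ of $\mathcal K_1=\C(s_1)$, and always choose the case that extends the segment. This gives (b).

\smallskip\noindent\emph{Step 5: conclusion.}
Suppose that $\sum_\gamma a_\gamma L_\gamma'=0$ for finitely many distinct rays, with all $a_\gamma\ne0$. Choose a ray whose word $w$ has maximal length. Extend its place from (b) to the compositum of the fields of all these rays. The pole must be canceled by another ray, with word $\tilde w$. By (a) and the injectivity of $\zeta$, either $w$ or $\bar w$ is a terminal segment of $\tilde w$. Maximality gives $\tilde w\in\{w,\bar w\}$, and the normalization $\im c_1>0$ gives $\tilde w=w$. This contradicts Step 1.

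It follows that a nontrivial integer combination of lengths of rays to $x_1$ and $x_2$ is a nonconstant analytic function of $(x_1,x_2)$. Its zero set is null. There are only countably many such combinations.
\end{proof}

\paragraph{The distribution of patterns in the chaotic billiard.}
Theorem \ref{indep} turns the deterministic field at each slit into a planar random walk with known step lengths.

\begin{theorem}\label{chaos}
Let $R$ be admissible.

(i) For every $\sigma>0$ and almost every pair of slits, $\psi_1$ and $\psi_2$ are independent, with characteristic functions
\begin{equation}\label{bessel}
\E\,e^{i\re(\bar\xi\psi(x))}=\prod_{\gamma\text{ to }x}\mathrm J_0(|\xi||A_\gamma|),
\end{equation}
where $\mathrm J_0$ is the Bessel function. With either weighting, $\Delta_\phi$ is exactly uniform and independent of $\Delta_\rho$. In particular $\mathcal C=0$.

(ii) As $\sigma\to\infty$, the law of $(\Delta_\rho,\Delta_\phi)$ with either weighting converges weakly, in measure over the slit positions, to the law with density
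\begin{equation}\label{logistic}
P(\Delta_\rho,\Delta_\phi)=\frac1{8\pi\cosh^2(\Delta_\rho/2)} .
\end{equation}
The limiting visibility has density $\mathcal V/\sqrt{1-\mathcal V^2}$ and mean $\pi/4$, and $\mathcal D\to1/2$ in measure.
\end{theorem}

For (ii) we need known facts about the diamond. It is a dispersing billiard with corners, bounded free flights and no cusps. Let $T$ be its collision map, and $\mathfrak m$ the invariant Liouville probability measure, which is ergodic. Let $z_n(y)$ be the $n$th collision of the trajectory launched at $y$. For uniform $y$, the point $z_1(y)$ has a smooth positive density on a smooth unstable curve. The following then hold.
\begin{itemize}
\item[(E)] The law of $z_n(y)$ converges weakly to $\mathfrak m$.
\item[(G)] This law is a mixture of probability measures on increasing curves in the position--angle coordinates. The curves have uniformly bounded curvature, and the logarithms of the densities are uniformly H\"older. The total weight of curves shorter than $\varepsilon$ tends to zero with $\varepsilon$, uniformly in $n$.
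\end{itemize}
These are the equidistribution theorem and the growth lemma for standard pairs \cite{CM,CZ}. For billiards with corners, the regularity estimates they require are in \cite[Sec.~9]{Ch}, and the required expansion estimate is the main theorem of \cite{DT}.

\begin{proof}
(i) By Theorem \ref{indep}, all the phases in the two series (\ref{series}) are independent and uniform. This gives independence and (\ref{bessel}). Each series has a nonzero term, so each sum is nonzero almost surely. Their laws are rotation invariant, which gives the statement about $\Delta_\phi$.

(ii) We show that $I\to4$ in $L^1(0,1)$. Let $g(z)$ be the cosine $\mu$ with which the flight leaving $z$ crosses the vertical axis, and put $g(z)=0$ if it does not cross. Let $\bar g=\int g\,d\mathfrak m>0$ and $M_n(y)=\sum_{j<n}g(z_j(y))$. We first note that
\begin{equation}\label{lln}
M_n/n\to\bar g\quad\text{in }L^1(dy).
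\end{equation}
Indeed, the function $g_N=|N^{-1}\sum_{j<N}g\circ T^j-\bar g|$ is bounded and continuous almost everywhere. We have
\[
|M_n/n-\bar g|\le n^{-1}\sum_{j<n}g_N(z_j)+O(N/n).
\]
By (E), the mean of the right side tends to $\int g_N\,d\mathfrak m$. By ergodicity this is small for large $N$.

Next let $I_n(x)=\sum\sin^2\theta_\gamma/J_\gamma$, summed over rays to $x$ with exactly $n$ wall reflections. Then $\|I_n\|_1\le1$. For continuous $\varphi$, the integral $\int I_n\varphi\,dx$ is the mean over $y$ of $\varphi(|x|)\sin\theta$, evaluated where the flight leaving $z_n(y)$ crosses the horizontal axis, and taken as zero if it does not cross. Under $\mathfrak m$, crossings of either axis are uniform in position, with the same angular density. Both axes have the same length. So (E) gives $\int I_n\varphi\,dx\to\bar g\int\varphi\,dx$.

To strengthen this convergence, we show that $(I_n)$ is precompact in $L^1$. Let $O$ be the open set of regular collisions whose flight crosses the horizontal axis transversally at a point with $0<|x|<1$. Its boundary is $\mathfrak m$-null. By (E), we may replace its indicator by a finite sum of smooth cutoffs supported in closed rectangles inside $O$. By (G), we may also discard short curves. Both operations change $I_n$ by an arbitrarily small amount in $L^1$, for all large $n$.

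An increasing curve meets a rectangle in a single arc. Along this arc the crossing point $x$ has a Lipschitz derivative. The derivative is bounded away from zero, because the beam diverges. So for each cutoff, each remaining curve contributes a function supported on one interval, with uniformly bounded H\"older norm there. Such functions form a precompact subset of $L^1$, whose closed convex hull is compact. Hence $(I_n)$ is precompact, and
\begin{equation}\label{strong}
I_n\to\bar g\quad\text{in }L^1(dx).
\end{equation}

By (\ref{tr}), a ray with $n$ wall reflections has
\[
-\ln|r_\gamma|^2=|t|^2\,(M_n+O(1))\,(1+O(\sigma^{-2})).
\]
Fix $N$. By (\ref{cov}), (\ref{lln}) and (\ref{strong}), the rays with $n\le N/|t|^2$ contribute to $I$ the amount
\[
4|t|^2\sum_{n\le N/|t|^2}e^{-|t|^2\bar gn}I_n+o(1)\ \longrightarrow\ 4(1-e^{-\bar gN})\qquad\text{in }L^1 .
\]
By Lemma \ref{raylem} and (\ref{lln}), the other rays contribute at most $Ce^{-\bar gN}+o(1)$ in $L^1$. Letting $N\to\infty$ gives $I\to4$.

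Finally, $|A_\gamma|\le2|t|\to0$. The product (\ref{bessel}) therefore tends to $e^{-|\xi|^2}$ in measure. So $\psi_1,\psi_2$ tend, with their second moments, to independent circular Gaussians of equal variance. The limiting intensities are independent exponential variables. The logarithm of their ratio has density $1/(4\cosh^2(\Delta_\rho/2))$ and is independent of their sum. This gives (\ref{logistic}) for both weightings. The law of $\mathcal V$ follows by a change of variables, and $\mathcal D\to(\pi/4)(2/\pi)=1/2$.
\end{proof}

\paragraph{The distribution of patterns in the triangles.}
In a triangle the ray lengths satisfy many relations. Their source is a theorem of Cipra, Hanson and Kolan \cite{CHK}: in any right triangle, almost every trajectory launched perpendicularly from a side is periodic.

\begin{theorem}\label{tri}
Let $\Omega$ be a triangle with $\pi/4\le\alpha<\pi/2$.

(i) If $\alpha=\pi/4$, then $(\Delta_\rho,\Delta_\phi)=(0,0)$ almost surely, for every $\sigma$.

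(ii) If $\alpha$ is $3\pi/10$, $\pi(\sqrt5-1)/4$ or $\pi/3$, then for every $\sigma$ and almost every pair of slits the law of $(\psi_1,\psi_2)$ is invariant under $\psi_1\mapsto-\psi_1$. Hence $\E\,\psi_1\bar\psi_2=0$ and $\mathcal C=0$.

(iii) For every $\alpha$, we have $\mathcal D\to0$ in measure as $\sigma\to\infty$.

(iv) If $\alpha/\pi$ is rational, then for almost every pair of slits $\sin\Delta_\phi\to0$ almost surely as $\sigma\to\infty$. For $\alpha=3\pi/10$ and $\alpha=\pi/3$, the law of $\Delta_\phi$ with equal weights thus tends to $\frac12(\delta_0+\delta_\pi)$.
\end{theorem}

\begin{proof}
Only finitely many rays of bounded length reach $x$. So for almost every $x$ there is a unique shortest ray $\gamma_0$. Jensen's inequality on compact groups with ordered dual \cite[Sec.~8.4]{Rud} states that $\E\ln|f|\ge\ln|\E f|$ when the integrable function $f$ has no negative frequencies. Applied to $\psi(x)/\omega(L_{\gamma_0})$, it shows that $\psi(x)\ne0$ almost surely.

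(i) The hypotenuse turns the horizontal beam into a vertical one. The rays to $x$ have lengths $1,3,5,\dots$, and
\[
\psi(x)=\frac{2it\,\omega(1)}{1+r(1)\,\omega(2)} .
\]
This does not depend on $x$.

(ii) Each family of rays has $L_\gamma(x)=\lambda_\gamma+x\cos\theta_\gamma$, with constants $\lambda_\gamma$ and $\theta_\gamma\in2\alpha\mathbb Z+\pi\mathbb Z$. In each of the three cases, the distinct values of $|\cos\theta_\gamma|$ are rationally independent:
\begin{itemize}
\item for $\alpha=\pi/3$ the only value is $1/2$;
\item for $\alpha=3\pi/10$ the possible values are $(\sqrt5\pm1)/4$;
\item for $\alpha=\pi(\sqrt5-1)/4$ they lie among the numbers $|\cos2n\alpha|$ with $n\ge1$, and $e^{2i\alpha}=(-1)^{(\sqrt5-1)/2}$ is transcendental by the Gelfond--Schneider theorem.
\end{itemize}
Let $\mathbb K$ be the countable field generated by all $\lambda_\gamma$ and $\cos\theta_\gamma$. For almost every pair of slits, $1,x_1,x_2$ are linearly independent over $\mathbb K$. There is then a $\mathbb Q$-linear map $\varphi:\R\to\R$ that vanishes on $\mathbb K+x_2\mathbb K$ and equals $\pi$ at every $x_1|\cos\theta_\gamma|$. Multiplying $\omega$ by $e^{i\varphi}$ preserves Haar measure, reverses the sign of $\psi_1$, and fixes $\psi_2$.

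(iii) Call the part of a launched trajectory up to its first perpendicular return to $\Gamma$ an \emph{excursion}. By \cite{CHK}, almost every launch point has one. The trajectory then traverses this excursion backwards and forwards forever.

Group the excursions by their sequence of sides, identifying an excursion with its reverse. This gives countably many classes $j$. Within a class, the following are constant: the length $\Lambda_j$, the sum $M_j\ge1$ of the cosines $\mu$, the product $r_j$ of reflection amplitudes, and the sign $e_j=(-1)^{\text{number of reflections}}$. All of them include the final reflection. With $\epsilon=1/(1+i\sigma)$, formula (\ref{tr}) gives
\begin{equation}\label{rj}
r_j=e_j\exp\bigl(-2M_j\epsilon+O(\sigma^{-3})\bigr),\qquad 1-|r_j|^2\sim4M_j/\sigma^2 .
\end{equation}
Put $Z_j=1/(1-r_j\omega(\Lambda_j))$ and $q_j=e_j\omega(\Lambda_j)$. Then both $\sup|Z_j|$ and $\E|Z_j|^2$ are $O(\sigma^2)$.

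Excursions of class $j$ hit a given $x$ a bounded number of times. For such a hit $h$, let $\ell_h$ and $e_h$ be the length and sign accumulated before it within the excursion. Define
\[
G_j(x)=\sum_he_h\sin\theta_h\;\omega(\ell_h).
\]
Reversal is an involution $h\mapsto h^*$ that preserves $\sin\theta_h$. It satisfies $\ell_{h^*}=\Lambda_j-\ell_h$ and $e_he_{h^*}=e_j$. Therefore
\begin{equation}\label{rev}
G_j=q_j\bar G_j .
\end{equation}

For each hit and each $n\ge0$, exactly one ray ends at that hit after $n$ complete excursions. Summing over $n$, the contribution of class $j$ to $\psi(x)$ is
\begin{equation}\label{class}
\psi^{(j)}(x)=-2itZ_j\bigl(G_j(x)+O(1/\sigma)\bigr).
\end{equation}
By (\ref{rev}), $|\im G_j|\le C_j|1-q_j|$. By (\ref{rj}), $|1-q_j||Z_j|\le1+O(|Z_j|/\sigma)$. Hence
\begin{equation}\label{standing}
\psi^{(j)}(x)=-2itZ_j\re G_j(x)+O(1/\sigma)\qquad\text{in }L^2(\omega).
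\end{equation}
Each class thus carries a standing wave.

It remains to show that different classes do not interfere out of phase, that is,
\begin{equation}\label{cross}
\sigma^{-2}\,\E|\im(Z_j\bar Z_l)|\to0 .
\end{equation}
Fix $N$, and let $\mathcal E_j$ be the event $|Z_j|\ge\sigma^2/N$. The angle $\vartheta=\arg(r_j\omega(\Lambda_j))$ is uniform on $(-\pi,\pi)$, and $|Z_j|\le C/|\vartheta|$. So $\mathcal E_j$ has probability $O(N/\sigma^2)$, and its complement contributes $O(\sigma^2/N)$ to $\E|Z_j|^2$. By the Cauchy--Schwarz inequality, the complement of $\mathcal E_j\cap\mathcal E_l$ contributes $O(N^{-1/2})$ to (\ref{cross}).

If $\Lambda_j/\Lambda_l$ is irrational, the two events are independent. Their intersection then contributes $O(N^2/\sigma^2)$.

If the ratio is rational, write the two characters as $e^{i\kappa\Lambda_j}$ and $e^{i\kappa\Lambda_l}$, with $\kappa$ uniform over a common period. On $\mathcal E_j\cap\mathcal E_l$, the point $\kappa$ lies within $O(1/\sigma)$ of a solution of $q_j=1$ and of a solution of $q_l=1$. Each equation has finitely many solutions per period. For large $\sigma$ the two solutions must therefore be the same point $\kappa_0$. By (\ref{rj}), $Z_j=1/(1-e^{\tau_j})$, where
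\[
\tau_j/\Lambda_j=i(\kappa-\kappa_0)-2\epsilon M_j/\Lambda_j+O(\sigma^{-3}).
\]
The same holds for $l$. On the event in question, $|\tau_j|$ and $|\tau_l|$ are of exact order $\sigma^{-2}$. Subtracting the two equations shows that, for large $\sigma$, the event is empty unless $M_j/\Lambda_j=M_l/\Lambda_l$. In that case $Z_j/Z_l=\Lambda_l/\Lambda_j+O(1/\sigma)$, and the event contributes $O(1/\sigma)$ to (\ref{cross}). Letting first $\sigma\to\infty$ and then $N\to\infty$ proves (\ref{cross}).

By (\ref{cov}) and Lemma \ref{raylem}, the classes outside a finite set contribute to $\int I\,dx$ at most a constant times the measure of their launch points. This bound is uniform in $\sigma$ and can be made arbitrarily small. For the finitely many retained classes, apply (\ref{standing}) and (\ref{cross}). We obtain
\[
\iint\E|\im(\psi_1\bar\psi_2)|\,dx_1dx_2\to0 .
\]
For almost every $x$, the ray with one reflection belongs to some class $j$. Its repetitions give $\liminf I(x)\ge4\sin^2\theta/M_j>0$. So the denominator in (\ref{CD}) stays away from zero, and (iii) follows.

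(iv) There are now only finitely many directions. A direction at $x$ determines at most one hit, by tracing backwards. So only finitely many classes reach $x$. By (\ref{class}), almost surely,
\[
\psi(x)/t\ \longrightarrow\ -2i\sum_j\frac{G_j(x)}{1-q_j}.
\]
By (\ref{rev}) this limit is real. Multiplied by $\prod_j(1-q_j)$, it becomes a trigonometric polynomial. The lowest frequency of this polynomial is $L_{\gamma_0}$, and its coefficient is nonzero. So the limit is nonzero almost surely, and $\sin\Delta_\phi\to0$. The last statement follows from (ii).
\end{proof}

\section{Discussion and Conclusions}\label{disc}

We have derived the high-energy statistics of the two-slit pattern from the wave equation, for the four shapes of \cite{LP}. Where the numerical study found two kinds of behavior, the limit has three. The isosceles triangle has a fixed pattern. In the other two triangles the averaged fringes vanish, yet the flux is carried by standing waves. In the dispersing billiard every ray has an independent phase. The quantity $\mathcal D$ separates the last two regimes, and it can be read from the visibility and displacement of the fringes at each energy.

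The mechanism is geometric. Flat walls return the incoming beam to the barrier in parallel families, and time reversal pairs the rays within each family. This happens for rational and irrational angles alike. A dispersing wall breaks up these families, and by Theorem \ref{indep} no other relation among the lengths survives.

Integrability alone does not preserve the fringes. The integrable triangle with $\alpha=\pi/3$ has the same limits of $\mathcal C$ and $\mathcal D$ as the two non-integrable triangles. The isosceles triangle is special because it sends the plane wave onto the base at normal incidence. This supports the emphasis placed on the geometry of the source in \cite{FZ,Bit}. We also note that the limit (\ref{logistic}) has exponential tails, although its center resembles the Gaussian-like profile reported in \cite{LP}.

The theorems concern the model (\ref{bvp}), with point-like slits and a local outgoing condition. They take $k\to\infty$ before $\sigma\to\infty$ and give no rate. They therefore make no quantitative claim at the wave numbers $k\approx90$ used in \cite{LP}, where diffraction at the corners may matter. For the irrational triangle, phase locking is proved with flux weights only. Whether it holds with equal weights remains open, as does whether a finer statistic separates this triangle from the pseudo-integrable one.

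\end{document}
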